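\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[unicode=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Im{\textup{Im}}
\def\Ker{\textup{Ker}}
\def\Coker{\textup{Coker}}
\def\Spec{\textup{Spec\,}}
\def\Pic{\textup{Pic}}
\def\Div{\textup{Div}}
\def\dv{\textup{div}}
\def\ord{\textup{ord}}
\def\tr{\textup{tr}}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cY{\mathcal Y}

\begin{document}
\title[B\'{e}zout domains of Krull dimension two]{Elementary divisors and B\'{e}zout domains of Krull dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hermite ring $R$ is known to be an elementary divisor ring (\textsl{EDR}) iff all product homomorphisms $U(R/Rac)\times U\bigl(R/R(1-a)c\bigr)\to U(R/Rc)$ have trivial cokernel. We prove that, in every characteristic, each countable abelian group is such a cokernel for a B\'{e}zout domain of Krull dimension $2$. This answers a question of Fuchs and Salce negatively, in the least possible dimension. We also determine the countable cokernels allowed for domains by Lorenzini's conditions $H_{n,n-1}$ and $(SU)_n$: they are the groups killed by $n$ and by $2$ (respectively). In particular, a domain can be an $(SU)_n$ ring for all $n$ without being an \textsl{EDR}. In the opposite direction, each $(SU')_2$ domain is an \textsl{EDR}, and an arbitrary ring is an \textsl{EDR} iff it is both an $H_{2,1}$ ring and an $H_{3,2}$ ring.
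\end{abstract}

\maketitle

\section{Introduction}\label{S1}

All rings are commutative with $1$. For a ring $R$, we write $U(R)$ for its group of units, $\Pic(R)$ for its Picard group, and $\mathbb M_n(R)$ for the algebra of $n\times n$ matrices over it. An element of a free $R$-module $F$ of finite rank is unimodular if its coordinates generate $R$; these elements form the set $Um(F)$. The transpose and the trace of a matrix $A$ are $A^T$ and $\tr(A)$. A matrix in $\mathbb M_2(R)$ is non-full if it is a column times a row. Krull dimension is measured by chains of prime ideals, and finite sets are counted among the countable ones.

The ring $R$ is a B\'{e}zout ring if its finitely generated ideals are principal. It is an elementary divisor ring (\textsl{EDR}; \textsl{EDD} if it is a domain) if every matrix over it admits diagonal reduction, i.e., has a Smith normal form. It is a Hermite ring if this holds for $1\times 2$ matrices. A domain is a Hermite ring iff it is a B\'{e}zout ring.

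For $(a,b)\in Um(R^2)$ and $c\in R$, multiplication of residues defines a homomorphism
$$\upsilon_{a,b,c}:U(R/Rac)\times U(R/Rbc)\to U(R/Rc).$$
C\u{a}lug\u{a}reanu, Pop, and Vasiu proved the following \emph{unit criterion}: a Hermite ring is an \textsl{EDR} iff all the groups $\Coker(\upsilon_{a,b,c})$ are trivial (see \cite{CPV3}, Thm.\ 1.12; cf.\ \cite{rot}, Prop.\ 2.9). They left open whether these groups can be nontrivial for a B\'{e}zout domain, a question that goes back to Helmer \cite{hel}. They also recorded as open the question of Fuchs and Salce whether B\'{e}zout domains of finite Krull dimension are \textsl{EDD}s (see \cite{FS}, Ch.\ III, Probl.\ 5). H\"{a}gg and M\"{o}rtberg recently answered Helmer's question by constructing a B\'{e}zout domain which is not an \textsl{EDD} (see \cite{HM}, Thm.\ 1.1). Their ring is a $\mathbb Q$-algebra, their obstruction is the M\"{o}bius bundle on a set of real points, and their theorem gives no bound on the Krull dimension.

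We determine which countable groups occur as $\Coker(\upsilon_{a,b,c})$ for B\'{e}zout domains, and for domains in the classes $H_{n,n-1}$ and $(SU)_n$ introduced by Lorenzini (see \cite{lor}, Defs.\ 2.1 and 2.4).

\begin{definition}\label{D1}
Let $n\ge 2$. The ring $R$ is called:

\medskip \textbf{(1)} an $(SU)_n$ (resp.\ $(SU')_n$) ring if each $A\in\mathbb M_n(R)$ has a symmetric multiple $AN$ with $N\in GL_n(R)$ (resp.\ $N\in SL_n(R)$);

\smallskip \textbf{(2)} an $H_{n,n-1}$ (resp.\ $H'_{n,n-1}$) ring if for all $A_1,\ldots,A_{n-1}\in\mathbb M_n(R)$ the equations $\tr(A_1N)=\cdots=\tr(A_{n-1}N)=0$ have a solution $N\in GL_n(R)$ (resp.\ $N\in SL_n(R)$).
\end{definition}

All these rings are Hermite rings (see \cite{lor}, Prop.\ 3.1 and Lem.\ 4.3). Moreover, $(SU)_2$ is the same as $H_{2,1}$, and $(SU')_2$ is the same as $H'_{2,1}$ (see \cite{CPV3}, Prop.\ 6.6).

Our main result is proved in Section \ref{S7}.

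\begin{theorem}\label{TH1}
Let $k$ be a countable field and let $G$ be a nonzero countable abelian group. There exist a countable B\'{e}zout domain $R$ containing $k$ and a pair $(a,c)\in R^2$ with the following properties.

\medskip \textbf{(1)} The Krull dimension of $R$ is $2$.

\smallskip \textbf{(2)} We have $\Coker(\upsilon_{a,1-a,c})\cong\Pic\bigl(R/Ra(1-a)c\bigr)\cong G$. In particular, $R$ is not an \textsl{EDD}.

\smallskip \textbf{(3)} For each $n\ge 2$, $R$ is an $H_{n,n-1}$ ring iff $nG=0$.

\smallskip \textbf{(4)} For each $n\ge 2$, $R$ is an $(SU)_n$ ring iff $2G=0$.
\end{theorem}

A $2\times 2$ matrix over $R$ without diagonal reduction is given in Example \ref{EX1}. B\'{e}zout domains of Krull dimension at most $1$ are \textsl{EDD}s (e.g., by \cite{mcg}, Thm.\ 3.7). So the next corollary settles the question of Fuchs and Salce in each dimension and each characteristic.

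\begin{corollary}\label{C1}
Let $k$ be a countable field.

\medskip \textbf{(1)} For each integer $d\ge 2$, there exists a B\'{e}zout domain of Krull dimension $d$ which contains $k$ and is not an \textsl{EDD}.

\smallskip \textbf{(2)} There exists a Hermite ring of Krull dimension $1$ which contains $k$ and is not an \textsl{EDR}.
\end{corollary}

The `only if' parts of Theorem \ref{TH1} come from the following bound, proved in Section \ref{S3}. For $n=2$ compare \cite{CPV3}, Thm.\ 1.17(1) and (2).

\begin{theorem}\label{TH2}
Let $n\ge 2$ and let $R$ be an $H_{n,n-1}$ ring. If $P$ is a projective module of rank $1$ generated by $2$ elements over a quotient of $R$, then $P^{\otimes n}$ is free. In particular, each group $\Coker(\upsilon_{a,b,c})$ is killed by $n$.
\end{theorem}

Section \ref{S3} also proves the following criteria.

\begin{theorem}\label{TH3}
For an arbitrary ring $R$ the following statements are equivalent.

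\medskip \textbf{(1)} The ring $R$ is an \textsl{EDR}.

\smallskip \textbf{(2)} The ring $R$ is an $H'_{n,n-1}$ ring for all $n\ge 2$.

\smallskip \textbf{(3)} The integers $n\ge 2$ for which $R$ is an $H_{n,n-1}$ ring generate the unit ideal of $\mathbb Z$.

\medskip
If every matrix of determinant $0$ in $\mathbb M_2(R)$ is non-full (e.g., if $R$ is a B\'{e}zout domain), then one can add to this list:

\medskip \textbf{(4)} The ring $R$ is an $(SU')_2$ ring.
\end{theorem}

The point of Theorem \ref{TH3} is that each of (3) and (4) implies (1); for $n=2$, the implication $(1)\Rightarrow(2)$ is in \cite{lor}, Prop.\ 4.11. By \cite{CPV3}, Thm.\ 1.17(3), an $(SU)_2$ ring in which all elements are squares is an \textsl{EDR}. For domains, we show that it is enough for the units to be squares and that some extra hypothesis is needed.

\begin{corollary}\label{C2}
The following properties hold.

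\medskip \textbf{(1)} A domain is an \textsl{EDD} iff it is an $(SU')_2$ ring. In particular, an $(SU)_2$ domain whose units are squares is an \textsl{EDD}.

\smallskip \textbf{(2)} In each characteristic there exist B\'{e}zout domains of Krull dimension $2$ of each of the following kinds:

\smallskip \quad \textup{(a)} one which is an $(SU)_n$ ring for all $n\ge 2$ but is not an \textsl{EDD};

\quad \textup{(b)} one which satisfies none of the conditions of Definition \ref{D1};

\quad \textup{(c)} for a given $m\ge 2$, one which is an $H_{n,n-1}$ ring iff $m$ divides $n$.
\end{corollary}

The ring of Theorem \ref{TH1} is an ascending union of regular factorial algebras of finite type over a field. An ideal is made principal by blowing up, passing to a torsor under the multiplicative group, and applying Jouanolou's device. This plan is due to H\"{a}gg and M\"{o}rtberg \cite{HM}. We add two ingredients. First, we keep only certain points of codimension at most $2$ and discard all others (see Section \ref{S4}). This bounds the Krull dimension, and it reduces principalization to the case of regular local rings of dimension $2$, which is classical in all characteristics. Second, in place of real topology we compute the effect of each step on the Picard group of a fixed divisor (see Section \ref{S5}). This allows us to prescribe that group while solving Lorenzini's equations (see Section \ref{S6}). Projective modules over quotients were linked to diagonal reduction in \cite{WW}, Thm.\ 2.1, and Theorem \ref{TH1}(2) is in the spirit of Claborn's realization of class groups \cite{cla}.

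The abstract of \cite{gat} states that B\'{e}zout rings of Krull dimension $1$ and stable range $2$ are \textsl{EDR}s. Hermite rings are B\'{e}zout rings of stable range at most $2$, so Corollary \ref{C1}(2) contradicts this statement if Krull dimension is given the meaning above. Our construction uses countability in order to list the problems to be solved in a single sequence, and we make no claim for uncountable $k$ or $G$. We also do not determine the cokernels allowed by $H'_{n,n-1}$ or $(SU')_n$ for $n\ge 3$.

\section{Patching and triangular forms}\label{S2}

For two ideals $I$ and $J$ of $R$ there exists a functorial exact sequence
\begin{multline}\label{EQ1}
U(R/I)\times U(R/J)\to U\bigl(R/(I+J)\bigr)\\
\to\Pic\bigl(R/(I\cap J)\bigr)\to\Pic(R/I)\times\Pic(R/J)
\end{multline}
(see \cite{bas}, Ch.\ IX, Thm.\ 5.3). The first map can be taken to be the product. The second one takes a unit $u$ to the class of
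$$P_u:=\{(r,s)\in R/I\times R/J\mid ur\equiv s \bmod (I+J)\}.$$

\begin{lemma}\label{L1}
Let $(a,b)\in Um(R^2)$, $c\in R$, and $S:=R/(Rac\cap Rbc)$.

\medskip \textbf{(1)} The group $\Coker(\upsilon_{a,b,c})$ is functorially isomorphic to the kernel of $\Pic(S)\to\Pic(R/Rac)\times\Pic(R/Rbc)$. The modules in this kernel are generated by $2$ elements.

\smallskip \textbf{(2)} Let $M=\begin{bmatrix} g&u\\ 0&h\end{bmatrix}\in Um\bigl(\mathbb M_2(R)\bigr)$ with $g\in Rac$ and $h\in Rbc$. If the image of $M$ in $\mathbb M_2(S)$ is non-full, then $u+Rc\in\Im(\upsilon_{a,b,c})$.
\end{lemma}

\begin{proof}
As $Rac+Rbc=Rc$, the first assertion of part (1) is a case of Sequence (\ref{EQ1}). If $uu'\equiv 1\bmod Rc$, then $P_u$ is generated by $(1,u)$ and $(u',1)$: modulo multiples of $(1,u)$, each element of $P_u$ is a multiple of $(0,ac)=ac(u',1)$.

For part (2), we write the image of $M$ in $\mathbb M_2(S)$ as $\begin{bmatrix} l\\ m\end{bmatrix}\begin{bmatrix} o&q\end{bmatrix}$. Modulo $Rac$ the first column of $M$ vanishes, so the second one is unimodular and $q$ is a unit. Modulo $Rbc$ the second row vanishes, so $l$ is a unit. As $u\equiv ql\bmod Rc$, part (2) holds.
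\end{proof}

Over a Hermite ring, each matrix becomes upper triangular after left multiplication by a suitable invertible matrix (see \cite{GH}, Thm.\ 3). Rescaling a column by a unit, we get the following form of this fact.

\begin{lemma}\label{L2}
Let $R$ be a Hermite ring and let $u_1,\ldots,u_m\in R^r$ with $m\le r$. There exists $Q\in SL_r(R)$ such that each $u_j$ is a linear combination of the first $j$ columns of $Q$.
\end{lemma}

In particular, for a Hermite ring it suffices to check Definition \ref{D1}(2) when $A_1,\ldots,A_{n-1}$ are part of a basis of $\mathbb M_n(R)$.

\section{Proofs of Theorems \ref{TH2} and \ref{TH3}}\label{S3}

We first prove Theorem \ref{TH2}. Let $S$ be a quotient of $R$; it is again an $H_{n,n-1}$ ring. Let $P=Ss+St$ be a projective $S$-module of rank $1$. As $P$ is a direct summand of $S^2$, there exists a split injection $\iota:P\to S^n$. For $1\le i\le n-1$, let $\alpha_i:S^n\to P$ take $(z_1,\ldots,z_n)$ to $z_is+z_{i+1}t$. Locally one of $s$ and $t$ generates $P$, hence
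$$\alpha:=(\alpha_1,\ldots,\alpha_{n-1}):S^n\to P^{\oplus(n-1)}$$
is surjective. Thus $\Ker(\alpha)$ is projective of rank $1$, and by taking determinants we get $\Ker(\alpha)\cong P^{\otimes(1-n)}$.

Let $N\in GL_n(S)$ be such that $\tr(\iota\alpha_iN)=0$ for all $i$. The endomorphism $\alpha_iN\iota$ of $P$ is the multiplication by its trace, which is $\tr(\iota\alpha_iN)=0$. So $N\iota(P)\subset\Ker(\alpha)$. Both modules are direct summands of $S^n$ of rank $1$, hence they are equal. Thus $P\cong P^{\otimes(1-n)}$, i.e., $P^{\otimes n}\cong S$. The assertion on $\Coker(\upsilon_{a,b,c})$ follows from Lemma \ref{L1}(1). So Theorem \ref{TH2} holds.

\medskip
We now prove Theorem \ref{TH3}.

We show that $(1)\Rightarrow(2)$. We can assume that $A_1,\ldots,A_{n-1}$ are part of a basis of $\mathbb M_n(R)$. Then $A_1$ is unimodular, so its diagonal reduction gives columns $u_1,w_1\in R^n$ with $w_1^TA_1u_1=1$. By subtracting multiples of $A_1$ from the other $A_i$, we can assume that $w_1^TA_iu_1=0$ for $i>1$. The new matrices have the same span and are still part of a basis. Continuing with $A_2,\ldots,A_{n-1}$, we get columns $u_j,w_j$ such that the matrix $(w_j^TA_iu_j)_{i,j}\in\mathbb M_{n-1}(R)$ is triangular with diagonal entries $1$.

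By Lemma \ref{L2} there exists $Q_1\in SL_n(R)$ such that each $Q_1^{-1}u_j$ is supported on the coordinates $1,\ldots,j$. Applying it to $w_{n-1},\ldots,w_1$ and reversing the order of the coordinates, we get $Q_2\in SL_n(R)$ such that each $Q_2^{-1}w_j$ is supported on the coordinates $j+1,\ldots,n$. So the matrices $(Q_1^{-1}u_j)(Q_2^{-1}w_j)^T$ are strictly upper triangular, and therefore
$$N:=Q_1Q_2^T+\sum_{j=1}^{n-1}t_ju_jw_j^T\in SL_n(R)$$
for all $(t_1,\ldots,t_{n-1})\in R^{n-1}$. As $\tr(A_iN)=\tr(A_iQ_1Q_2^T)+\sum_jt_jw_j^TA_iu_j$, we can choose the $t_j$ so that all these traces vanish. Thus (2) holds.

Clearly $(2)\Rightarrow(3)$, and $(2)\Rightarrow(4)$ by taking $n=2$.

If (3) holds, then $R$ is a Hermite ring and all groups $\Coker(\upsilon_{a,b,c})$ are trivial by Theorem \ref{TH2}. So $(3)\Rightarrow(1)$ by the unit criterion.

We show that $(4)\Rightarrow(1)$ under the extra hypothesis. As $R$ is a Hermite ring, by the unit criterion it suffices to show that $u+Rc\in\Im(\upsilon_{a,b,c})$ whenever $(a,b)$ and $(c,u)$ are unimodular. In the manner of the companion test matrices of \cite{CPV3}, Sect.\ 2, let
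$$M:=\begin{bmatrix} a^2c^2&u\\ 0&-b^2c^2\end{bmatrix}\in Um\bigl(\mathbb M_2(R)\bigr).$$
We have $\det(M)=-e^2$ with $e:=abc^2$. Let $N\in SL_2(R)$ be such that $\tr(MN)=0$. Then
$$\det(M-eN^{-1})=\det(MN-eI_2)=\det(MN)-e\,\tr(MN)+e^2=0.$$
So $M-eN^{-1}$ is non-full. As $e\in Rac\cap Rbc$, Lemma \ref{L1}(2) gives $u+Rc\in\Im(\upsilon_{a,b,c})$.

Finally, over a B\'{e}zout domain the image of a $2\times 2$ matrix of determinant $0$ is free of rank at most $1$, so the matrix is non-full. Hence Theorem \ref{TH3} holds.

\section{Models}\label{S4}

In Sections \ref{S4} to \ref{S6} we fix a field $K$, an abelian group $G$, and the polynomial
$$f:=x(1-x)y(1-y)\in K[x,y].$$
For a point $p$ of a scheme $Y$, its residue field is $\kappa(p)$ and its codimension is $\dim\cO_{Y,p}$.

\begin{definition}\label{D2}
Let $Y$ be a regular, integral, quasi-projective $K$-scheme with a dominant $K$-morphism to $\Spec K[x,y]$. Let $Z\subset Y$ be the zero locus of $f$ with its reduced structure, and let $\Sigma$ be a set of points of $Y$. We call $\cY=(Y,\Sigma)$ a model if the following conditions hold.

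\medskip \textbf{(1)} The set $\Sigma$ contains all points of codimension at most $1$ and no point of codimension at least $3$.

\smallskip \textbf{(2)} If $p\in Z\cap\Sigma$ has codimension $2$, then $\cO_{Y,p}$ has a regular system of parameters $(s,t)$ such that the ideal of $Z$ is generated by $s$ or by $st$. We call $p$ an ordinary point in the first case and a node in the second.

\smallskip \textbf{(3)} The graph whose vertices are the generic points of $Z$ and whose edges are the nodes is nonempty and connected.
\end{definition}

For a vertex $v$, let $Z_v$ be its reduced closure. A node $e$ lies on exactly two components of $Z$ and is a generic point of their intersection, so the graph is finite. We orient it and denote the two ends of $e$ by $e^+$ and $e^-$. An ordinary point $p$ lies on a single component $Z_{v(p)}$. The local ring of $Z_v$ at a node or at an ordinary point is a discrete valuation ring.

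A closed subset of $Y$ is called \emph{negligible} if it is disjoint from $\Sigma$. By condition (1), the closure of a point outside $\Sigma$ is negligible, and the closure of a point $p\in\Sigma$ of codimension $2$ meets $\Sigma$ only in $p$. We define
$$\cP(\cY):=\varinjlim_{F\ \textup{negligible}}\Pic(Z\setminus F).$$

We describe this group by generators and relations. Let $O_v\subset\kappa(v)$ be the ring of rational functions on $Z_v$ which are regular at all nodes on $Z_v$. By weak approximation, elements of $U(\kappa(v))$ can have arbitrary orders at these nodes, and elements of $U(O_v)$ can have arbitrary nonzero values at them. Let
$$C^0(\cY):=\bigoplus_vU(O_v),\qquad C^1(\cY):=\bigoplus_{e\ \textup{node}}U(\kappa(e))\oplus\bigoplus_{p\ \textup{ordinary}}\mathbb Zp.$$
Let $L$ be a line bundle on $Z\setminus F$ with $F$ negligible. A \emph{frame} of $L$ is a family $s=(s_v)$, where $s_v$ is a nonzero rational section of $L|_{Z_v}$ which generates it at all nodes on $Z_v$. Frames exist, and the values of each $s_v$ at the nodes can be prescribed. We put
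$$[L,s]:=\Bigl(\bigl(s_{e^+}(e)/s_{e^-}(e)\bigr)_e,\ \sum_p\ord_p(s_{v(p)})p\Bigr)\in C^1(\cY).$$
The frames of $\cO_Z$ are the elements of $C^0(\cY)$, so $g\mapsto[\cO_Z,g]$ is a homomorphism $\partial:C^0(\cY)\to C^1(\cY)$.

For an ordinary point $p$, the ideal in $\cO_Z$ of the closure of $p$ is invertible at all points of $Z\cap\Sigma$, hence outside a negligible set. Let $\cO_Z(p)$ be its dual. Then $[\cO_Z(p),1]=p$.

\begin{lemma}\label{L3}
The rule $L\mapsto[L,s]$ induces an isomorphism $\cP(\cY)\cong\Coker(\partial)$.
\end{lemma}

\begin{proof}
Two frames of $L$ differ by an element of $C^0(\cY)$, so we get a well-defined homomorphism. It is surjective because, by weak approximation, $C^1(\cY)$ is generated by $\Im(\partial)$ and the ordinary points.

If $L$ is in the kernel, then it has a frame $s$ for which $[L,s]$ is trivial. At a node $e$, the ring $\cO_{Z,e}$ is the fiber product over $\kappa(e)$ of the local rings of the two components. Hence $s$ comes from a generator of the stalk of $L$ at each point of $Z\cap\Sigma$. As $Z$ is reduced, these generators extend and glue to a trivialization of $L$ on an open subset of $Z$ that contains $Z\cap\Sigma$. Its complement in $Z$ is negligible, so $L$ is trivial in $\cP(\cY)$.
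\end{proof}

\begin{definition}\label{D3}
A marked model is a model $\cY$ with a homomorphism $\varphi:\cP(\cY)\to G$. It is called factorial if $Y=\Spec B$ with $B$ a unique factorization domain. An extension of $(\cY,\varphi)$ is a marked model $(\cY',\varphi')$ with a dominant morphism $\pi:Y'\to Y$ over $K[x,y]$ such that $\pi(\Sigma')\subset\Sigma$ and $\varphi'\circ\pi^*=\varphi$.
\end{definition}

Here $\pi^*:\cP(\cY)\to\cP(\cY')$ is defined because preimages of negligible sets are negligible. Extensions can be composed. For a line bundle $L$ on $Y$, or on a closed subscheme containing $Z$, we write $\varphi(L)$ for $\varphi(L|_Z)$.

\section{Blow-ups and bundles}\label{S5}

In this section we show that markings can be carried along two operations on models.

\begin{proposition}\label{P1}
Let $(\cY,\varphi)$ be a marked model. Let $p\in\Sigma$ be a point of codimension $2$ whose reduced closure $C$ is regular. Let $\pi:Y'\to Y$ be the blow-up along $C$, let $D$ be its exceptional divisor, and let $\Sigma':=\pi^{-1}(\Sigma)$. Then $\cY'=(Y',\Sigma')$ is a model, and it has a marking $\varphi'$ with $\varphi'\circ\pi^*=\varphi$ and $\varphi'\bigl(\cO(D)\bigr)=0$. The group $\Pic(Y')$ is generated by $\pi^*\Pic(Y)$ and $\cO(D)$.
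\end{proposition}

\begin{proof}
The scheme $Y'$ is regular, integral, and quasi-projective, and $D$ is a prime divisor; this gives the last assertion. We have $C\cap\Sigma=\{p\}$, and over $\Spec\cO_{Y,p}$ the morphism $\pi$ is the blow-up of the closed point. So $\Sigma'$ is obtained from $\Sigma$ by replacing $p$ with the fiber $\Phi\cong\mathbb P^1_{\kappa(p)}$. The generic point $w$ of $\Phi$ has codimension $1$ in $Y'$, and its closed points have codimension $2$. Thus Definition \ref{D2}(1) holds, and the usual two charts show that Definition \ref{D2}(2) holds. The graph is unchanged if $p\notin Z$, acquires a leaf $w$ if $p$ is ordinary, and has the edge $p$ subdivided by $w$ if $p$ is a node. So $\cY'$ is a model.

If $p\notin Z$, then $C\cap Z$ and its preimage are negligible. Hence $\pi^*$ is bijective and $\cO(D)$ is trivial in $\cP(\cY')$, and we are done.

Let $p\in Z$. The degree on $\Phi$ is a homomorphism $\deg:\cP(\cY')\to\mathbb Z$ which vanishes on $\Im(\pi^*)$ and takes $\cO(D)$ to $-1$. It suffices to show that $\pi^*:\cP(\cY)\to\Ker(\deg)$ is bijective, as then $\cP(\cY')=\cP(\cY)\oplus\mathbb Z\,\cO(D)$.

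Suppose that $\pi^*L$ has a generator $s$ outside a negligible set. Its restriction to $\Phi$ is a nowhere vanishing section of $L(p)\otimes\cO_\Phi$, hence a constant $\sigma\in L(p)\setminus\{0\}$. If $p\in Z_v$, then the strict transform of $Z_v$ has one point over $p$, with local ring $\cO_{Z_v,p}$. So $s_v$ generates $L|_{Z_v}$ at $p$ and has value $\sigma$ there. Thus $(s_v)_{v\neq w}$ is a frame of $L$ with trivial class in $C^1(\cY)$. By Lemma \ref{L3}, $\pi^*$ is injective.

Suppose that $\deg(L')=0$. We choose a nowhere vanishing section $s_w$ of $L'|_\Phi$. We complete it to a frame $s$ such that $s_{e^+}(e)=s_{e^-}(e)$ for all nodes $e$ of $\cY'$. Then $[L',s]$ is an integral combination of ordinary points $q\notin\Phi$. For these points, $\cO_{Z'}(q)$ is the pullback of $\cO_Z(\pi(q))$. So $L'\in\Im(\pi^*)$ by Lemma \ref{L3}.
\end{proof}

For the second operation, let $\cY$ be a model and let $E\to Y$ be an \emph{affine space bundle}, i.e., a morphism which is Zariski locally on $Y$ isomorphic to $\mathbb A^r_Y\to Y$, with $r\ge 0$. Let $Y'\subset E$ be an open subscheme whose fiber $Y'_p$ is nonempty for each $p\in\Sigma$, and let $\pi:Y'\to Y$ be the projection. Let $\Sigma'$ be the set of points of $\pi^{-1}(\Sigma)$ of codimension at most $2$ in $Y'$.

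For $p\in\Sigma$, let $p'$ be the generic point of the fiber $E_p\cong\mathbb A^r_{\kappa(p)}$. Let $\Lambda_p$ be the free abelian group on the prime divisors of $E_p$ which are disjoint from $Y'_p$. Taking divisors gives
\begin{equation}\label{EQ2}
U(\kappa(p'))/U(\kappa(p))=\Div(E_p)=\Lambda_p\oplus\Div(Y'_p).
\end{equation}

\begin{definition}\label{D4}
A boundary system for $Y'\subset E$ is a finite family of triples $(T_i,L_i,h_i)$, where $T_i$ is a reduced closed subscheme of $Z$, $L_i$ is a line bundle on $T_i$, and $h_i$ is a section of the pullback of $L_i$ to $E\times_YT_i$, with the following property. For each $p\in Z\cap\Sigma$, the restrictions $h_i(p)$ to $E_p$, indexed by those $i$ for which $p\in T_i$, are nonzero and their divisors form a basis of $\Lambda_p$.
\end{definition}

\begin{proposition}\label{P2}
With the above notation, the following properties hold.

\medskip \textbf{(1)} The pair $\cY'=(Y',\Sigma')$ is a model and $\Pic(Y)\to\Pic(Y')$ is surjective.

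\smallskip \textbf{(2)} Let $(T_i,L_i,h_i)$ be a boundary system. Then the kernel of $\pi^*:\cP(\cY)\to\cP(\cY')$ is generated by those $L_i$ for which $T_i=Z$, and its cokernel is a free abelian group. Hence each marking of $\cY$ that vanishes on these $L_i$ is of the form $\varphi'\circ\pi^*$ for a marking $\varphi'$ of $\cY'$.
\end{proposition}

\begin{proof}
The scheme $Y'$ is regular, integral, and quasi-projective. Each divisor on $E$ is linearly equivalent to a pullback, as the generic fiber is factorial and all fibers are integral. So $\Pic(Y)\to\Pic(Y')$ is surjective.

The morphism $\pi$ is smooth. Thus $Z'$ is the scheme-theoretic preimage of $Z$, and the codimension of a point of $Y'$ is the codimension of its image plus its codimension in the fiber. This gives Definition \ref{D2}(1) and the following list of the points of $Z'\cap\Sigma'$:
\begin{itemize}
\item the points $v'$ with $v$ a vertex, which are the generic points of $Z'$;
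\item the points $p'$ with $p$ an ordinary point or a node, which are of the same kind as $p$, because a regular system of parameters at $p$ is also one at $p'$;
\item the points of codimension $1$ of the fibers $Y'_v$, which are ordinary because $Z'$ is regular at them.
\end{itemize}
So $\cY'$ is a model with the same graph as $\cY$. Thus part (1) holds.

For part (2), we orient the two graphs in the same way. Pullback of functions and the rule $p\mapsto p'$ define injections $C^j(\cY)\to C^j(\cY')$ for $j\in\{0,1\}$. They commute with $\partial$ and induce $\pi^*$, as the extensions of discrete valuation rings involved have ramification index $1$. Let $\bar\partial:\bar C^0\to\bar C^1$ be the quotient complex. The snake lemma and Lemma \ref{L3} give an exact sequence
\begin{equation}\label{EQ3}
\Ker(\bar\partial)\to\cP(\cY)\xrightarrow{\pi^*}\cP(\cY')\to\Coker(\bar\partial)\to 0.
\end{equation}

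We have $U(O_{v'})\cap\kappa(v)=U(O_v)$, and $U(\kappa(v'))=U(\kappa(v))U(O_{v'})$ by weak approximation. From this, Equation (\ref{EQ2}), and the above list we get
$$\bar C^0=\bigoplus_v\Div(E_v),\qquad\bar C^1=\bigoplus_e\Div(E_e)\oplus\bigoplus_v\Div(Y'_v).$$
The second component of $\bar\partial$ is the restriction of divisors, which is surjective with kernel $\bigoplus_v\Lambda_v$. So $\bar\partial$ has the same kernel and cokernel as its restriction
$$\delta:\bigoplus_v\Lambda_v\to\bigoplus_e\Div(E_e)=\bigoplus_e\Lambda_e\oplus\bigoplus_e\Div(Y'_e).$$

We compute $\delta$. Let $\mathcal V_i$ and $\mathcal E_i$ be the sets of vertices and of nodes that lie in $T_i$. As $T_i$ is closed, each edge with an end in $\mathcal V_i$ belongs to $\mathcal E_i$. For $v\in\mathcal V_i$, let $s_{i,v}$ be a nonzero rational section of $L_i|_{Z_v}$ which generates it at all nodes on $Z_v$. As $h_i(e)\neq 0$ for these nodes $e$, the function $h_i/s_{i,v}$ belongs to $U(O_{v'})$. It represents $\dv\, h_i(v)\in\Lambda_v$, and its value at $e'$ represents $\dv\, h_i(e)\in\Lambda_e$. Hence $\delta$ takes values in $\bigoplus_e\Lambda_e$ and, in the bases given by the boundary system, it is the direct sum of the maps
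$$\delta_i:\mathbb Z^{\mathcal V_i}\to\mathbb Z^{\mathcal E_i},\qquad\delta_i(m)(e)=m(e^+)-m(e^-).$$
Here $m$ is extended by $0$ to all vertices; so $m(e^+)-m(e^-)=0$ if $e\notin\mathcal E_i$.

We check that $\Coker(\delta_i)$ is torsion free. Suppose that $\delta_i(m)$ is divisible by an integer $l\ge 1$. As the graph is connected, $m$ is constant modulo $l$ on the set of all vertices. If $T_i\neq Z$, this constant is $0$; if $T_i=Z$, we can subtract it without changing $\delta_i(m)$. In both cases $\delta_i(m)\in l\,\Im(\delta_i)$, as required. So the finitely generated group $\Coker(\delta_i)$ is free. Therefore
$$\Coker(\pi^*)\cong\bigoplus_i\Coker(\delta_i)\oplus\bigoplus_e\Div(Y'_e)$$
is free.

Again by connectedness, $\Ker(\delta_i)$ is $0$ if $T_i\neq Z$ and is generated by the constant function $1$ if $T_i=Z$. In the second case, $s_i:=(s_{i,v})_v$ is a frame of $L_i$ and the generator lifts to $(h_i/s_{i,v})_v\in C^0(\cY')$. The section $h_i$ vanishes at no point of $Z'\cap\Sigma'$, so $\partial$ takes this lift to the inverse of the image of $[L_i,s_i]$. Thus the first map of Sequence (\ref{EQ3}) takes the generator to $L_i^{-1}$. This determines $\Ker(\pi^*)$.

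A marking that vanishes on $\Ker(\pi^*)$ factors through $\Im(\pi^*)$, which is a direct summand of $\cP(\cY')$ because the cokernel is free. So part (2) holds.
\end{proof}

Taking $r=0$ and the empty boundary system, we see that removing a negligible set gives an extension of any marked model.

\begin{corollary}\label{C3}
Let $(\cY,\varphi)$ be a marked model such that $\Pic(Y)$ is generated by finitely many line bundles $L_1,\ldots,L_m$ with $\varphi(L_i)=0$. Then $(\cY,\varphi)$ has a factorial extension.
\end{corollary}

\begin{proof}
Let $E$ be the total space of $L_1\oplus\cdots\oplus L_m$, let $h_i$ be the tautological section of the pullback of $L_i$, and let $Y'\subset E$ be the locus where no $h_i$ vanishes. The triples $(Z,L_i|_Z,h_i)$ form a boundary system. By Proposition \ref{P2} we get an extension, and $\Pic(Y')=0$ as $h_i$ trivializes the pullback of $L_i$.

Each quasi-projective scheme over a field carries a torsor under a vector bundle whose total space is affine (see \cite{jou}, Lem.\ 1.5). We apply Proposition \ref{P2} to the whole of such a torsor over $Y'$, with the empty boundary system. The result is the spectrum of a regular domain with trivial Picard group, hence it is factorial.
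\end{proof}

\section{Five extension problems}\label{S6}

We begin with a lemma on determinants. Its proof is the usual incidence argument; see \cite{eis} for linear sections of determinantal varieties in general. A subspace of $\mathbb M_n(\kappa)$, with $\kappa$ a field, is said to be of \emph{column type} (resp.\ \emph{row type}) if all columns (resp.\ rows) of all its elements lie on one line. A subspace that consists of matrices of rank at most $1$ is of one of these types, because $uw^T+u_1w_1^T$ has rank $2$ if both $u,u_1$ and $w,w_1$ are linearly independent.

\begin{lemma}\label{L4}
Let $n\ge 2$. Let $W\subset\mathbb M_n(\kappa)$ be a subspace of dimension $n-1$ which is of neither type. Let $\Omega:=\{N\in\mathbb M_n(\kappa)\mid\tr(AN)=0\ \textup{for all}\ A\in W\}$. Then the restriction of $\det$ to $\Omega$ is an irreducible polynomial.
\end{lemma}

\begin{proof}
We can assume that $\kappa$ is algebraically closed. Let $r:=\dim\Omega$. For $j\ge 0$, let $X_j\subset\mathbb P^{n-1}$ be the locally closed set of points $[u]$ such that $\Omega u$ has codimension $j$ in $\kappa^n$. As $w^TNu=\tr(uw^TN)$, this codimension is the dimension of $\{w\mid uw^T\in W\}$. The matrices of rank $1$ form a proper closed subset of $\mathbb P(W)\cong\mathbb P^{n-2}$. So if $j\ge 1$ and $X_j\neq\emptyset$, then $\dim X_j+j-1\le n-3$. In particular, $X_0$ is open and dense.

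Let $J_j:=\{([u],N)\in X_j\times\Omega\mid Nu=0\}$; it is a vector bundle of rank $r-n+j$ over $X_j$. Thus $J_0$ is irreducible of dimension $r-1$, and $\dim J_j\le r-2$ for $j\ge 1$. The zero set $H$ of $\det$ in $\Omega$ is the union of the images of the $J_j$. Hence $H\neq\Omega$, so $H$ is a hypersurface, and it must be the closure of the image of $J_0$. Therefore $\det|_\Omega$ is a constant times a power of an irreducible polynomial.

By the same dimension count, a general $N\in H$ has a kernel of dimension $1$, spanned by some $u$ with $[u]\in X_0$. The adjugate of $N$ is then $uw^T$ with $w\neq 0$, and it does not belong to $W$. So the differential $N_1\mapsto\tr(uw^TN_1)$ of $\det$ at $N$ is nonzero on $\Omega$. Thus the exponent of the power is $1$.
\end{proof}

We also use that the determinant of a generic matrix, or of a generic symmetric matrix, is irreducible over every field. This follows by induction on the size: the determinant is linear in the first diagonal entry, and the coefficient of this entry is irreducible and does not divide the determinant.

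\begin{proposition}\label{P3}
Let $(\cY,\varphi)$ be a factorial marked model with $Y=\Spec B$. Each of the following problems is solved by some factorial extension with $Y'=\Spec B'$.

\medskip \textbf{(1)} Given an ideal $I$ of $B$ whose zero locus is negligible, have $IB'=B'$.

\smallskip \textbf{(2)} Given an ideal $I$ of $B$, have $IB'$ principal.

\smallskip \textbf{(3)} Given $L\in\Pic(B/Bf)$ with $\varphi(L)=0$, have $L$ become trivial in $\Pic(B'/B'f)$.

\smallskip \textbf{(4)} Given $n\ge 2$ with $nG=0$ and matrices $A_1,\ldots,A_{n-1}$ which are part of a basis of $\mathbb M_n(B)$, have $N\in GL_n(B')$ with $\tr(A_iN)=0$ for all $i$.

\smallskip \textbf{(5)} Assuming $2G=0$, and given $M\in\mathbb M_n(B)$ with $\det(M)\neq 0$ whose ideals of $j\times j$ minors are principal for all $j$, have $N\in GL_n(B')$ with $MN$ symmetric.
\end{proposition}

\begin{proof}
\textbf{(1)} We remove the zero locus of $I$ and apply Corollary \ref{C3}.

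\smallskip
\textbf{(2)} We can assume that $I\neq 0$ and, after dividing by a greatest common divisor, that the zero locus of $I$ has codimension at least $2$. It then contains only finitely many points $p$ of $\Sigma$, and for each of them $I\cO_{Y,p}$ is primary to the maximal ideal of a regular local ring of dimension $2$. By Zariski's theorem, such an ideal becomes invertible after finitely many blow-ups of closed points (see \cite{sta}, Tag 0AHH).

We carry out these blow-ups on the model, for one $p$ after another. At each step the center is a point of codimension $2$ over $p$, so it belongs to the current set $\Sigma$. The non-regular locus of its closure is negligible. We remove this locus and apply Proposition \ref{P1}. Over $\Spec\cO_{Y,p}$ this is the required blow-up, and nothing changes over the other points of the original set $\Sigma$.

At the end, the ideal sheaf generated by $I$ is invertible at all points of the current set $\Sigma$. After removing one more negligible set, it is invertible. The Picard group is generated by the pullbacks of the line bundles $\cO(D)$ of the successive blow-ups, and the marking vanishes on them. Corollary \ref{C3} gives a factorial extension in which $IB'$ is invertible, hence principal.

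\smallskip
In each of the remaining cases we give a vector bundle $E\to Y$, an open subscheme of $E$ over which the problem is solved, and a boundary system with $\varphi(L_i)=0$ whenever $T_i=Z$. By Proposition \ref{P2} the open subscheme underlies an extension with trivial Picard group, and Corollary \ref{C3} then completes the argument.

\smallskip
\textbf{(3)} Let $s_1,\ldots,s_r$ generate $L$. Let $E:=\Spec B[t_1,\ldots,t_r]$, and let $h:=\sum_jt_js_j$; it is a section of the pullback of $L$ to the closed subscheme $f=0$ of $E$. We remove the zero locus of $h$ from $E$. On what remains of this subscheme, $h$ trivializes the pullback of $L$. For each $p\in Z$, $h(p)$ is a nonzero linear form. So $(Z,L|_Z,h)$ is a boundary system.

\smallskip
\textbf{(4)} Let $E$ be the vector bundle of matrices $N$ with $\tr(A_iN)=0$ for all $i$. We take its open subscheme $\det(N)\neq 0$. For $p\in Y$, let $W_p$ be the span of the $A_i(p)$; it has dimension $n-1$. If $W_p$ is of neither type, then $\det$ is irreducible on $E_p$ by Lemma \ref{L4}.

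Suppose that $W_p$ is of column type, so $A_i(p)=uw_i^T$ with linearly independent $w_i$. Then $E_p$ consists of the matrices that map $u$ into the line orthogonal to all $w_i$. In suitable bases of the source and the target, these are all the block triangular matrices with diagonal blocks of sizes $1$ and $n-1$. So $\det$ is the product of two non-proportional irreducible polynomials on $E_p$, one of which is the entry of the first block. The row type is treated by transposition. In particular, all fibers of our open subscheme are nonempty.

Let $T$ be the reduced closed subscheme of points $p\in Z$ such that $W_p$ is of column type. Over $T$, the matrix $[A_1|\cdots|A_{n-1}]$ has constant rank $1$, so its image is a line subbundle $L\subset\cO_T^n$. The map $(A_1,\ldots,A_{n-1}):\cO_T^n\to L^{\oplus(n-1)}$ is surjective on fibers, so its kernel is a line subbundle $L'\cong L^{\otimes(1-n)}$. Over $E\times_YT$, the universal matrix $N$ maps $L$ into $L'$, as $A_iN$ acts on $L$ by $\tr(A_iN)=0$. This defines a section $h$ of the pullback of $L'\otimes L^{-1}\cong L^{\otimes(-n)}$, and $h(p)$ is the entry of the first block above. Transposition gives a similar triple for the row type.

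If $n\ge 3$, no $W_p$ is of both types, so these two triples and $(Z,\cO_Z,\det)$ form a boundary system. If $n=2$, the two types coincide and we omit the triple for the row type. All line bundles of the system are $n$-th powers, and $nG=0$; so $\varphi$ vanishes on those that are defined on all of $Z$.

\smallskip
\textbf{(5)} Let $d_j$ generate the ideal of $j\times j$ minors of $M$, with $d_0:=1$. Let $\varepsilon_j:=d_j/d_{j-1}$ and $q_j:=\varepsilon_{j+1}/\varepsilon_j$. Over each local ring $\cO_{Y,p}$, the matrix $M$ admits diagonal reduction. Indeed, the principal ideal of its entries is generated by one entry, so $M$ is equivalent to $d_1\,\textup{diag}(1,M_1)$; the ideals of minors of $M_1$ are again principal, and we use induction. Thus $q_1,\ldots,q_{n-1}\in B$, and over $\cO_{Y,p}$ we can write
$$M=Q_1\Theta Q_2,\qquad\Theta:=\textup{diag}(\varepsilon_1,\ldots,\varepsilon_n),\qquad Q_1,Q_2\in GL_n(\cO_{Y,p}).$$
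For $X=(x_{il}):=Q_2N(Q_1^T)^{-1}$ we have $MN=Q_1(\Theta X)Q_1^T$. So $MN$ is symmetric iff
\begin{equation}\label{EQ4}
x_{il}=q_iq_{i+1}\cdots q_{l-1}x_{li}\quad\textup{for all}\ i<l.
\end{equation}
Hence the $B$-module of matrices $N$ with $MN$ symmetric is locally a free direct summand of $\mathbb M_n(B)$, with coordinates $x_{li}$, $l\ge i$. Let $E$ be the corresponding vector bundle. We take its open subscheme $\det(N)\neq 0$.

Let $j_1<\cdots<j_m=n$ be the indices $j<n$ with $q_j(p)=0$, followed by $n$. By Equation (\ref{EQ4}), on $E_p$ the matrix $X$ is block lower triangular, with diagonal blocks that end at $j_1,\ldots,j_m$. After its rows are multiplied by suitable nonzero scalars, each diagonal block is a generic symmetric matrix, and different blocks involve different coordinates. So $\det(X)$ is nonzero on $E_p$ and its irreducible factors are the determinants of the blocks. Let $\Delta_j$ be the leading principal $j\times j$ minor of $X$. On $E_p$, $\Delta_{j_t}$ is the product of the first $t$ of these factors. Therefore, for $p\in\Sigma$, the divisors of $\Delta_{j_1},\ldots,\Delta_{j_m}$ form a basis of $\Lambda_p$.

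It remains to define these minors globally. For $j<n$, let $T_j$ be the reduced zero locus of $q_j$ in $Z$. The matrix $d_j^{-1}\bigwedge^j\Theta$ is diagonal; its entry indexed by $\{1,\ldots,j\}$ is $1$ and all other entries are divisible by $q_j$. So over $T_j$ the image of $d_j^{-1}\bigwedge^jM$ is a line subbundle $L_j$ of $\bigwedge^j\cO_{T_j}^n$, locally generated by the first column $\omega$ of $\bigwedge^jQ_1$. For the universal $N$, we consider the matrix of regular functions on $E$
$$h_j:=\Bigl(d_j^{-1}{\textstyle\bigwedge^j}M\Bigr){\textstyle\bigwedge^j}N=\Bigl({\textstyle\bigwedge^j}Q_1\Bigr)\Bigl(d_j^{-1}{\textstyle\bigwedge^j}(\Theta X)\Bigr)\Bigl({\textstyle\bigwedge^j}Q_1\Bigr)^T;$$
the first expression is global and the second one is local. The middle factor is symmetric, and modulo $q_j$ only its first row can be nonzero. So modulo $q_j$ its entries vanish except for the first one, which is $\Delta_j$. Thus over $T_j$ we have $h_j=\Delta_j\,\omega\otimes\omega$, i.e., $h_j$ is a section of the pullback of $L_j^{\otimes 2}$ with local equation $\Delta_j$. Consequently, the triples $(T_j,L_j^{\otimes 2},h_j)$ with $j<n$ and $(Z,\cO_Z,\det)$ form a boundary system. Its line bundles are squares and $2G=0$, so the proposition holds.
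\end{proof}

\section{Proof of Theorem \ref{TH1} and applications}\label{S7}

Let $K:=k(z_1,z_2,\ldots)$ be the field of rational functions in countably many indeterminates. The orders of vanishing along the $z_i$ map $U(K)$ onto a free abelian group of infinite rank. So there exists a surjective homomorphism $\chi:U(K)\to G$ with $\chi(z_1)\neq 0$.

\smallskip
{\bf The first model.} Let $B_0:=K[x,y]$, $a:=x$, and $c:=y(1-y)$; so $f=a(1-a)c$. Let $\Sigma_0$ be the set of all points of $Y_0:=\Spec B_0$. The zero locus of $f$ consists of four lines that form a square. Hence $\cY_0=(Y_0,\Sigma_0)$ is a model, and $\cP(\cY_0)=\Pic(B_0/B_0f)$.

We have $B_0/B_0c\cong K[x]\times K[x]$, with group of units $U(K)^2$. Each of the rings $B_0/B_0ac$ and $B_0/B_0(1-a)c$ is the coordinate ring of a connected union of three lines, so its group of units is $U(K)$. Their Picard groups are trivial by Sequence (\ref{EQ1}), applied with $J=B_0c$ and with $I=B_0a$ or $I=B_0(1-a)$. So Lemma \ref{L1}(1) over $B_0$ gives
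\begin{equation}\label{EQ5}
\cP(\cY_0)\cong\Coker(\upsilon_{a,1-a,c})\cong U(K),
\end{equation}
where the class of $u\in U(B_0/B_0c)$ corresponds to $u|_{y=1}/u|_{y=0}$. We let $\varphi_0$ be the marking given by $\chi$.

\smallskip
{\bf The ring.} We construct factorial marked models $(\cY_i,\varphi_i)$ with $Y_i=\Spec B_i$, each one an extension of the previous one. As extensions are dominant, we have $B_0\subset B_1\subset\cdots$. Each $B_i$ is countable and noetherian, so Proposition \ref{P3} poses countably many problems over it; we number them as soon as $B_i$ is constructed. A problem over $B_i$ gives by base change a problem of the same kind over each $B_j$ with $j\ge i$. For (1) this holds because $\Sigma_j$ maps into $\Sigma_i$, for (3) because the markings are compatible, and for the other kinds it is clear. A solved problem stays solved under base change.

We fix a surjection $j\mapsto\bigl(i(j),l(j)\bigr)$ from the nonnegative integers onto the pairs of nonnegative integers such that $i(j)\le j$ for all $j$. We let $(\cY_{j+1},\varphi_{j+1})$ be a factorial extension of $(\cY_j,\varphi_j)$ which solves the base change of problem number $l(j)$ over $B_{i(j)}$. Let
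$$R:=\bigcup_{i\ge 0}B_i.$$
It is a countable domain that contains $k$, and every problem over every $B_i$ is solved at some stage. By the problems of kind (2), $R$ is a B\'{e}zout domain.

\smallskip
{\bf Proof of part (2).} The compatible maps $\Pic(B_i/B_if)\to\cP(\cY_i)\to G$ define a homomorphism
$$\psi:\Pic(R/Rf)=\varinjlim_i\Pic(B_i/B_if)\to G.$$
It is injective by the problems of kind (3). As $R$ is a domain, $Rac\cap R(1-a)c=Rf$. So Lemma \ref{L1}(1) over $R$ gives injections
$$\Coker(\upsilon_{a,1-a,c})\to\Pic(R/Rf)\xrightarrow{\psi}G.$$
Their composite is surjective by functoriality, Equation (\ref{EQ5}), and the surjectivity of $\chi$. Hence both maps are isomorphisms. As $G\neq 0$, the unit criterion shows that $R$ is not an \textsl{EDD}.

\smallskip
{\bf Proof of part (1).} Let $\mathfrak p$ be a prime ideal of $R$. If $\mathfrak p\cap B_i\notin\Sigma_i$, then the zero locus of $\mathfrak p\cap B_i$ is negligible, so this ideal generates $R$ by the problems of kind (1), a contradiction. Thus $\mathfrak p\cap B_i$ has height at most $2$ for all $i$. A chain of four distinct prime ideals of $R$ would contract to a chain of four distinct prime ideals of $B_i$ for large $i$. Hence $\dim R\le 2$. If $\dim R\le 1$, then $R/Rf$ has dimension $0$ and so its Picard group is trivial, contrary to part (2). Therefore $\dim R=2$.

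\smallskip
{\bf Proof of part (3).} If $R$ is an $H_{n,n-1}$ ring, then $nG=0$ by Theorem \ref{TH2} and part (2). Conversely, let $nG=0$. By Lemma \ref{L2} it suffices to consider matrices $A_1,\ldots,A_{n-1}$ which are part of a basis of $\mathbb M_n(R)$. For large $i$, this basis is a basis of $\mathbb M_n(B_i)$. So the required $N\in GL_n(R)$ is provided by a problem of kind (4).

\smallskip
{\bf Proof of part (4).} An $(SU)_n$ domain is an $(SU)_2$ ring (see \cite{lor}, Prop.\ 3.3 or \cite{CPV3}, Cor.\ 6.2), i.e., an $H_{2,1}$ ring. So the `only if' part follows from part (3). Conversely, let $2G=0$ and let $A\in\mathbb M_n(R)$ be nonzero. Finitely generated torsion free modules over a B\'{e}zout domain are free. So the kernel of $A$ and the saturation of its image are free direct summands of $R^n$ with free complements. Thus we can write $A=Q_1\,\textup{diag}(M,0)\,Q_2$ with $Q_1,Q_2\in GL_n(R)$, $M\in\mathbb M_r(R)$, and $\det(M)\neq 0$. For large $i$, $M$ has entries in $B_i$ and its ideals of minors in $B_i$ are principal. A problem of kind (5) provides $N_0\in GL_r(R)$ with $MN_0$ symmetric. For $N:=Q_2^{-1}\,\textup{diag}(N_0,I_{n-r})\,Q_1^T\in GL_n(R)$, the matrix $AN=Q_1\,\textup{diag}(MN_0,0)\,Q_1^T$ is symmetric.

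Hence Theorem \ref{TH1} holds.

\begin{example}\normalfont\label{EX1}
Over the ring $R$ just constructed, the unimodular matrix
$$\begin{bmatrix} xy(1-y)&1+(z_1-1)y\\ 0&(1-x)y(1-y)\end{bmatrix}$$
does not admit diagonal reduction. Otherwise it would be non-full modulo its determinant $cf$. By Lemma \ref{L1}(2), the class of $1+(z_1-1)y$ in $\Coker(\upsilon_{a,1-a,c})\cong G$ would then be trivial. But this class is $\chi(z_1)\neq 0$.
\end{example}

We prove Corollary \ref{C1}. Let $R$ be as above, for any $G\neq 0$. The quotient $R/Rf$ is a Hermite ring of dimension at most $1$. Its Picard group is nontrivial, so its dimension is $1$. It has the same group $\Coker(\upsilon_{a,1-a,c})$ as $R$, so it is not an \textsl{EDR}. Thus part (2) holds.

For part (1), let $F$ be the field of fractions of $R$. Let $V=F+\mathfrak m$ be a valuation domain of Krull dimension $d-2$ with maximal ideal $\mathfrak m$; e.g., take the ring of the lexicographic valuation on $F(t_1,\ldots,t_{d-2})$. We use the classical construction $R_d:=R+\mathfrak m$. Each ideal of $R_d$ is comparable with $\mathfrak m$, and we have $(R_d)_{\mathfrak m}=V$ and $R_d/\mathfrak m=R$. So $\dim R_d=d$ and $R_d$ is not an \textsl{EDD}. Let $\alpha,\beta\in R_d$ be nonzero, say with $\beta/\alpha\in V$. If $\beta/\alpha\in\mathfrak m$, then $\alpha$ divides $\beta$. Otherwise $\beta/\alpha$ is the product of some $\lambda\in U(F)$ and an element of $1+\mathfrak m\subset U(R_d)$, and $R_d\alpha+R_d\beta=\alpha(R+R\lambda)R_d$ is principal. So $R_d$ is a B\'{e}zout domain and Corollary \ref{C1} holds.

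We prove Corollary \ref{C2}. An $(SU')_2$ domain is a B\'{e}zout domain, so the first assertion of part (1) follows from Theorem \ref{TH3}. If $N\in GL_2(R)$ and $\det(N)=\mu^2$, then $\mu^{-1}N\in SL_2(R)$; this gives the second assertion. For part (2) we apply Theorem \ref{TH1} with $k$ a prime field and with $G$ equal to $\mathbb Z/2\mathbb Z$, $\mathbb Z$, and $\mathbb Z/m\mathbb Z$ (respectively).

\end{document}
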